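\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\longto}{\longrightarrow}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Torelli theorem for twistor spaces]{Torelli theorem for the
twistor spaces of\\ hyperk\"ahler manifolds with symmetry}
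\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a complete, simply connected, irreducible hyperk\"ahler
manifold which is not contractible. Suppose that $M$ has a rotating
circle action whose moment map is proper and bounded below. If the
twistor space of an arbitrary hyperk\"ahler manifold $M'$ is
biholomorphic to that of $M$, then $M'$ is isometric to $M$ up to scale.
There are similar results for reducible manifolds, and for
triholomorphic torus actions with an isolated fixed point.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected hyperk\"ahler manifold of real dimension $4n$.
Its \emph{twistor space} $Z$ is a complex manifold of dimension $2n+1$.
It comes with a holomorphic map
\begin{equation*}
  \pi: Z \longto \CC\PP^1,
\end{equation*}
a twisted symplectic form $\Omega$ along the fibers, a real structure
$\sigma$, and a family of real sections, the \emph{twistor lines}.
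Hitchin, Karlhede, Lindstr\"om and Ro\v{c}ek \cite{HKLR} reconstruct $M$
from all these data together. The Torelli problem asks whether the
complex manifold $Z$ is already enough.

One difficulty is that there can be other real sections. Simpson
\cite[\S 4]{Si} asked whether they exist when $M$ is a moduli space of
Higgs bundles. They do \cite{BHR, HH}, and some of them form new
hyperk\"ahler manifolds \cite{He}.

We solve the Torelli problem under a symmetry assumption. Suppose that
$M$ is complete and simply connected, that it has a rotating circle
action whose moment map is proper and bounded below, and that none of its
non-flat de Rham factors is contractible. The main result is Theorem
\ref{thm:main}: the only hyperk\"ahler manifolds with twistor space
biholomorphic to $Z$ are those obtained from $M$ by rescaling these
factors. Neither completeness nor symmetry is assumed of the second
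manifold. Examples are the smooth quiver varieties with zero complex
parameter for quivers without loops \cite{Na}, and the moduli spaces of
Higgs bundles with fixed determinant and coprime rank and degree
\cite{Hi}. Theorem \ref{thm:torus} is a version for other torus actions.
Theorem \ref{thm:local} and Theorem \ref{thm:pair} treat the pair
$(Z, \Omega)$ under weaker hypotheses.

The central step is Proposition \ref{prop:common}. It says that two
invariant families of twistor lines in $Z$ have a line in common, which
passes through the minimum of the moment map. The two families may belong
to different real structures.

For moduli spaces of Higgs bundles on a curve, $Z$ was shown to determine
the curve up to conjugation in \cite{BGHL, BGH}; see \cite{AG, HHZ} for
variants. These proofs rely on the Torelli theorem for moduli spaces of
bundles. Kotani \cite{Kot} recovers algebraic hyperk\"ahler metrics with
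a prescribed asymptotic cone from twistor data that omit the lines. The
analogous problem for compact quaternion-K\"ahler manifolds of positive
scalar curvature was solved by LeBrun \cite{Le}.

We do not treat manifolds without symmetry, nor singular spaces, which
are allowed in \cite{BGHL, BGH}. If $M$ has a contractible non-flat
factor, such as the Taub--NUT space, we only prove the theorems for the
pair $(Z, \Omega)$.

\section{Some spaces associated to a hyperk\"ahler manifold}
\label{sec:spaces}
Let $(M, g, I, J, K)$ be a hyperk\"ahler manifold of real dimension
$4n > 0$. All hyperk\"ahler manifolds are connected; they are complete
only if this is stated. The facts on twistor spaces recalled here can be
found in \cite[\S 3(F)]{HKLR} and \cite[\S 2]{BBHR}.

\subsection{The de Rham factors}
The three K\"ahler forms are denoted by $\omega_I, \omega_J, \omega_K$,
and we put $\omega_+ := \omega_J + i \omega_K$. An \emph{isomorphism} of
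hyperk\"ahler manifolds is an isometry which matches the two triples of
complex structures up to a constant rotation in $\SO(3)$.

The metric $g$ is Ricci-flat and real analytic. Hence every isomorphism
between connected open subsets of two complete simply connected
hyperk\"ahler manifolds extends to a global isomorphism
\cite[VI, Corollary 6.4]{KN}.

If $M$ is complete and simply connected, it has a de Rham decomposition
\begin{equation} \label{eq:deRham}
  M = M_0 \times M_1 \times \cdots \times M_r,
\end{equation}
where $M_0 = \HH^k$ is flat and $M_1, \ldots, M_r$ are non-flat
hyperk\"ahler manifolds with irreducible holonomy. A connected group of
isometries acts factor by factor \cite[VI, Theorem 3.5]{KN}. A
\emph{rescaling} of $M$ is obtained by multiplying the metrics of
$M_1, \ldots, M_r$ by positive constants.

\subsection{The twistor space}
For $\zeta \in \CC$, the form
\begin{equation} \label{eq:Omega}
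  \Omega(\zeta) := \omega_+ + 2 \zeta \omega_I
    - \zeta^2 \overline{\omega}_+
\end{equation}
is holomorphic symplectic for a unique complex structure $I_\zeta$ in the
span of $I, J, K$. We have $I_0 = I$, and we put $I_\infty := -I$. The
coefficient of $I$ in $I_\zeta$ is
\begin{equation} \label{eq:height}
  h(\zeta) = \frac{1 - |\zeta|^2}{1 + |\zeta|^2}\, .
\end{equation}
The twistor space is $Z := M \times \CC\PP^1$, with the complex structure
$\bI := I_\zeta \oplus i$. Let $p: Z \longto M$ and
$\pi: Z \longto \CC\PP^1$ be the projections, $Z_\zeta$ the fibers of
$\pi$, and $T_\pi$ its relative tangent bundle. Then
\begin{equation*}
  \Omega := \Omega(\zeta) \otimes \partial_\zeta \,\in\,
    \rmH^0( Z, \Lambda^2 T_\pi^* \otimes \pi^* T\CC\PP^1)
\end{equation*}
is holomorphic and nondegenerate. In particular,
\begin{equation} \label{eq:canonical}
  K_Z \cong \pi^* \calO(-2n-2).
\end{equation}
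The \emph{twistor line} of $x \in M$ is
$\ell_x := \{x\} \times \CC\PP^1$. Its normal bundle is
$\calO(1)^{2n}$.

The objects attached to a second hyperk\"ahler manifold $M'$ carry a
prime. An \emph{isomorphism of pairs} $(Z', \Omega') \longto (Z, \Omega)$
is a biholomorphic map which covers a M\"obius transformation and pulls
$\Omega$ back to $\Omega'$. Every isomorphism $M' \longto M$ induces one.
In particular, a rotation of the triple $(I, J, K)$ only changes the
coordinate $\zeta$. A rescaling changes $\Omega$, but not $Z$ or $\pi$.

A \emph{real structure} on $(Z, \Omega)$ is an antiholomorphic involution
of $Z$ which covers a fixed point free involution of $\CC\PP^1$ and pulls
$\Omega$ back to $-\overline{\Omega}$. An example is
\begin{equation*}
  \sigma(x, \zeta) := (x, -1/\overline{\zeta}).
\end{equation*}
The product of two real structures lies in $\Aut(Z, \Omega)$.

\subsection{The space of sections} \label{sub:sections}
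Let $\calS$ be the space of holomorphic sections $s$ of $\pi$ with
$s^* T_\pi \cong \calO(1)^{2n}$. It is a complex manifold of dimension
$4n$, possibly disconnected, with
$T_s \calS = \rmH^0( \CC\PP^1, s^* T_\pi)$. The evaluation maps
$\ev_\zeta: \calS \longto Z_\zeta$ satisfy
\begin{equation} \label{eq:Theta}
  \ev_\zeta^* \Omega(\zeta)
    = \Theta_0 + \zeta \Theta_1 + \zeta^2 \Theta_2
\end{equation}
for holomorphic $2$--forms $\Theta_j$ on $\calS$. There is also a
holomorphic Riemannian metric
\begin{equation*}
  g_\CC(v, v) := -i\, \Omega(v, \nabla v), \qquad v \in T_s \calS.
\end{equation*}
Here $\nabla$ is induced by any local holomorphic connection on
$\calO(1)$; the choice does not matter because $\Omega(v, v) = 0$. The
metric $g_\CC$ and the span of the $\Theta_j$ depend only on the pair
$(Z, \Omega)$. So they are preserved by the action of $\Aut(Z, \Omega)$
on $\calS$.

A real structure acts antiholomorphically on $\calS$ and conjugates
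$g_\CC$. Its fixed locus is empty or totally real of dimension $4n$. The
map $x \longmapsto \ell_x$ has the left inverse $\ev_0$, so its image is
open and closed in $\calS^\sigma$. We thus regard $M$ as a connected
component of $\calS^\sigma$. The restriction of $g_\CC$ to $M$ is $g$.
An identification of $(Z', \Omega')$ with $(Z, \Omega)$ gives a second
real structure $\sigma'$ and a component $M' \subseteq \calS^{\sigma'}$,
on which $g_\CC$ restricts to $g'$.

\subsection{The automorphism group} \label{sub:aut}
An element of $\Aut(Z, \Omega)$ which fixes a point $s \in \calS$ and
acts trivially on $T_s \calS$ is the identity. Indeed, being an isometry
of $g_\CC$, it fixes all sections near $s$; and each point on one of
these sections is the intersection of the nearby sections through it.

Let $\fg$ be the Lie algebra of real holomorphic vector fields on $Z$
which project to $\CC\PP^1$ and preserve $\Omega$. It is stable under
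$\bI$, and it is finite dimensional by the same argument. A theorem of
Palais \cite[I, Theorem 3.1]{Ko} therefore makes $\Aut(Z, \Omega)$ a Lie
transformation group, whose Lie algebra consists of the complete vector
fields in $\fg$. We denote its identity component by $G$.

A $\sigma$--invariant element of $\fg$ induces a vector field on $\calS$
which is tangent to $M$. Hence it is the lift of an infinitesimal
automorphism of $M$.

\section{Fixed points of a torus action} \label{sec:fixed}
Let a compact torus $\TT$ act on $M$ by automorphisms. After a rotation
of $(I, J, K)$, there is a character $\chi$ of $\TT$ with
\begin{equation*}
  t^* \omega_I = \omega_I \qquad\text{and}\qquad
  t^* \omega_+ = \chi(t)\, \omega_+\, .
\end{equation*}
The induced action on $Z$ is $t \cdot (x, \zeta) = (tx, \chi(t) \zeta)$.

Each component $F$ of the fixed locus $M^\TT$ is a complex submanifold of
$(M, I)$. For $x \in F$, the form $\omega_+$ pairs the subspace of weight
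$\alpha$ in $T_x^{1,0} M$ perfectly with the subspace of weight
$\chi \alpha^{-1}$, and trivially with the others. For Higgs bundles,
this duality is used in \cite[Proposition 3.1]{BGH} to distinguish one
fixed component.

We call $F$ \emph{nonresonant} if it is compact and none of the
characters $\chi^m$ with $m \geq 2$ is a weight of $T_x^{1,0} M$. If
$\chi$ is trivial, this means that $F$ is a point.

A circle action is \emph{rotating} if $\chi$ is nontrivial. We call it
\emph{exhausting} if it is rotating and has a moment map
$\mu: M \longto \RR$ for $\omega_I$ which is proper and bounded below.

\begin{proposition} \label{prop:minimum}
  Suppose that $M$ has an exhausting circle action.
  \begin{enumerate}
    \item A fixed component on which $\mu$ is minimal is nonresonant.
    \item If $M$ is not contractible, then $(M, I)$ contains a compact
      analytic subset of positive dimension.
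  \end{enumerate}
\end{proposition}
\begin{proof}
  All fixed components are compact, since $\mu$ is proper. Write
  $\chi(t) = t^q$, and parameterize the circle so that $q > 0$. The
  Hessian of $\mu$ at a minimum is semidefinite, so the nonzero weights
  there all have the same sign. They come in pairs $w$ and $q - w$.
  Hence they lie between $0$ and $q$, which proves (1).

  For (2), we may assume that the fixed points are isolated. Then $\mu$
  is a Morse function with even indices, so it has only one local
  minimum. As $M$ is not contractible, there is a critical point of
  positive index. A gradient line descending from it stays in a compact
  set, so it converges at both ends. Its orbit under the circle is the
  image of a nonconstant holomorphic map $\CC^* \longto (M, I)$. This map
  extends continuously, and hence holomorphically, to $\CC\PP^1$.
\end{proof}

The next proof uses the classical observation that the graph of an exact
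$1$--form on a compact manifold meets the zero section.

\begin{proposition} \label{prop:common}
  Suppose that $\rmH^1(M, \RR) = 0$, and let $F$ be a nonresonant
  component of $M^\TT$. Let $\sigma'$ be a real structure on
  $(Z, \Omega)$ which commutes with $\TT$. Let $M'$ be a component of
  $\calS^{\sigma'}$ such that $\ev_0: M' \longto Z_0$ is a
  diffeomorphism. Then $\ell_x \in M'$ for some $x \in F$.
\end{proposition}
\begin{proof}
  For $x \in M$, write the section in $M'$ through $(x, 0)$ as
  \begin{equation*}
    \zeta \longmapsto ( f_\zeta(x), \zeta).
  \end{equation*}
  This defines a smooth family of maps $f_\zeta: M \longto M$ with
  $f_0 = \id$. The connected group $\TT$ preserves $M'$, so
  \begin{equation} \label{eq:equivariant}
    f_{\chi(t) \zeta}( tx) = t f_\zeta( x).
  \end{equation}
  If $\chi$ is trivial, then $F = \{x\}$, and \eqref{eq:equivariant}
  shows that $f_\zeta(x) \in M^\TT$ for all $\zeta$. Hence
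  $f_\zeta(x) = x$, as required.

  Assume now that $\chi$ is nontrivial. The involution of $\CC\PP^1$
  covered by $\sigma'$ commutes with the rotations
  $\zeta \longmapsto \chi(t) \zeta$, so it has the form
  \begin{equation} \label{eq:rho}
    \zeta \longmapsto -\rho/\overline{\zeta}, \qquad \rho > 0.
  \end{equation}
  It sends $\zeta \partial_\zeta$ to minus its conjugate. Comparing
  coefficients in $\sigma'^* \Omega = -\overline{\Omega}$, we get
  $\sigma'^* \Theta_1 = \overline{\Theta}_1$. Thus $\Theta_1$ is real on
  $M'$.

  Transport the forms $\Theta_j|_{M'}$ to $M = Z_0$ by $\ev_0$. Then
  \eqref{eq:Theta} reads
  \begin{equation} \label{eq:pullback}
    f_\zeta^* \big( \omega_+ + 2 \zeta \omega_I
      - \zeta^2 \overline{\omega}_+ \big)
      = \Theta_0 + \zeta \Theta_1 + \zeta^2 \Theta_2\, .
  \end{equation}
  Since the sections are holomorphic, the complex vector field
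  \begin{equation*}
    V := \frac{\partial f_\zeta}{\partial \zeta}\Big|_{\zeta = 0}
  \end{equation*}
  has type $(1,0)$ for $I$. Put $\beta := \iota_V \omega_+$; this is a
  smooth $(1,0)$--form on $M$. Applying $\partial/\partial \zeta$ to
  \eqref{eq:pullback} at $\zeta = 0$ gives
  \begin{equation*}
    d \beta = \Theta_1 - 2 \omega_I\, .
  \end{equation*}
  The right hand side is real, so $\Imag \beta$ is closed. Therefore
  $\Imag \beta = du$ for a real function $u$ on $M$.

  Let $x \in F$ be a point where $u|_F$ is maximal. Then $\beta$ takes
  real values on $T_x F$. But $T_x F$ is a complex subspace and $\beta$
  is complex linear, so
  \begin{equation} \label{eq:vanishing}
    \beta|_{T_x F} = 0.
  \end{equation}
  By \eqref{eq:equivariant}, the vector $V(x)$ has weight $\chi$. The
  form $\omega_+$ pairs the subspace of weight $\chi$ perfectly with the
  invariant subspace, which is $T_x^{1,0} F$. Hence \eqref{eq:vanishing}
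  implies $V(x) = 0$. This means that the section $s \in M'$ through
  $(x, 0)$ is tangent to $\ell_x$ at this point.

  Both curves are $\TT$--invariant. Choose a holomorphic map $z$ from a
  neighborhood of $(x, 0)$ in $Z$ to $T_x^{1,0} M$, which vanishes on
  $\ell_x$ and whose derivative along $Z_0$ at $x$ is the identity.
  Averaging over $\TT$ makes $z$ equivariant. In the coordinates
  $(z, \zeta)$, the line $\ell_x$ is given by $z = 0$, and $s$ is given
  by
  \begin{equation*}
    z = \sum_{m \geq 2} v_m \zeta^m.
  \end{equation*}
  Invariance of $s$ says that $v_m$ has weight $\chi^m$. Since $F$ is
  nonresonant, all $v_m$ vanish. So $s = \ell_x$.
\end{proof}

Taking $\sigma' = \sigma$, we obtain a characterization of the twistor
lines among the real sections.

\begin{corollary} \label{cor:lines}
  Suppose that $\rmH^1(M, \RR) = 0$ and that $M^\TT$ has a nonresonant
  component. Then $M$ is the only component of $\calS^\sigma$ which
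  $\ev_0$ maps diffeomorphically onto $Z_0$.
\end{corollary}

If $\sigma' \neq \sigma$, a common line is still enough to compare the
metrics. We take a positive square root, as in Cartan's proof that the
compact real forms of a semisimple Lie algebra are conjugate.

\begin{proposition} \label{prop:root}
  Let $M'$ be a hyperk\"ahler manifold with
  $(Z', \Omega') = (Z, \Omega)$, and let $s \in M \cap M' \subset \calS$.
  Let $\tau$ and $\tau'$ be the derivatives of $\sigma$ and $\sigma'$ on
  $T_s \calS$. Then $A := \tau' \tau$ is diagonalizable with positive
  eigenvalues, and
  \begin{equation} \label{eq:conjugate}
    A^{1/2} \tau A^{-1/2} = \tau'.
  \end{equation}
  Moreover, $A^{1/2}$ is the derivative of an isomorphism of germs
  $(M, s) \longto (M', s)$, and $A^{it}$ is the derivative of an
  automorphism of the germ $(M, s)$ for every $t \in \RR$.
\end{proposition}
\begin{proof}
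  The Hermitian forms
  \begin{equation*}
    H(v, v') := g_\CC( v, \tau v') \qquad\text{and}\qquad
    H'(v, v') := g_\CC( v, \tau' v')
  \end{equation*}
  are positive definite, because $g$ and $g'$ are. They satisfy
  $H(v, v') = H'(v, Av')$, so $A$ is self-adjoint and positive for $H'$.
  Thus $A^w$ is defined for all $w \in \CC$. From
  $\tau A \tau = A^{-1}$ we get
  \begin{equation*}
    \tau A^w \tau = A^{-\overline{w}}.
  \end{equation*}
  This implies \eqref{eq:conjugate}, so $A^{1/2}$ maps $T_s M$ to
  $T_s M'$. It also implies that $A^{it}$ preserves $T_s M$.

  As $A$ is the derivative of $\sigma' \sigma \in \Aut(Z, \Omega)$, it
  fixes $g_\CC$ and all covariant derivatives $\nabla^j R$ of its
  curvature at $s$, for $j \geq 0$. It also preserves the span of
  $\Theta_0, \Theta_1, \Theta_2$. On every tensor space, $A^w$ acts by
  $\lambda^w$ where $A$ acts by $\lambda > 0$. Hence $A^w$ fixes the same
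  tensors and preserves the same span.

  The metric $g_\CC$ is the holomorphic extension of both $g$ and $g'$,
  so the tensors $\nabla^j R$ restrict to those of $M$ and $M'$. A linear
  isometry between tangent spaces of analytic Riemannian manifolds which
  preserves all $\nabla^j R$ is the derivative of a local isometry
  \cite[VI, \S 7]{KN}. This applies to $A^{1/2}$ and to $A^{it}$. At $s$,
  the resulting isometries match the real spans of the K\"ahler forms,
  since these are the real elements in the span of the $\Theta_j$. So
  they match the triples of complex structures at $s$ up to a rotation.
  The triples are parallel, so the same holds near $s$.
\end{proof}

\section{Vector fields and forms on the twistor space} \label{sec:fields}
We first transport a torus action from $M$ to any other hyperk\"ahler
manifold with the same pair $(Z, \Omega)$.

\begin{proposition} \label{prop:torus}
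  Let a compact torus $\TT$ act on $M$ by automorphisms, and let $M'$ be
  a hyperk\"ahler manifold with $(Z', \Omega') = (Z, \Omega)$. Then there
  is $\gamma \in G$ such that $\gamma \sigma' \gamma^{-1}$ commutes with
  $\TT$.
\end{proposition}
\begin{proof}
  The Lie group $G \cup G \sigma'$ has two components. So its maximal
  compact subgroups are conjugate under $G$, and every compact subgroup
  lies in one of them \cite[XV, Theorem 3.1]{Ho}. After changing the
  identification of $Z'$ with $Z$ by an element of $G$, we may thus
  assume that $\sigma'$ and the image of $\TT$ lie in one compact
  subgroup $L$. It suffices to show that $\sigma'$ acts trivially on
  $\Lie(L)$.

  Let $\eta \in \Lie(L)$ satisfy $\sigma'_* \eta = -\eta$. Then
  $\eta = \bI \xi$ with a $\sigma'$--invariant $\xi \in \fg$. By
  \S\ref{sub:aut}, $\xi$ is the lift of an infinitesimal automorphism
  $Y$ of $M'$. Its projection to $\CC\PP^1$ is an infinitesimal rotation.
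  If this were nonzero, then $\eta$ would generate an unbounded group of
  M\"obius transformations, whereas $L$ is compact. So $Y$ preserves the
  three K\"ahler forms of $M'$. In the description
  $Z = M' \times \CC\PP^1$, we have
  \begin{equation*}
    \eta(x, \zeta') = ( I'_{\zeta'} Y(x), 0).
  \end{equation*}
  The $1$--form $\alpha := p'^* ( \iota_Y \omega'_I)$ on $Z$ is closed,
  and \eqref{eq:height} gives
  \begin{equation*}
    \alpha(\eta) = h(\zeta') \cdot |Y|^2.
  \end{equation*}
  The closure of $\exp( \RR \eta)$ in $L$ is a torus which preserves
  $\eta$ and each fiber of $\pi$. Let $\widehat{\alpha}$ be the average
  of $\alpha$ over it. This form is closed and invariant, so the function
  $\widehat{\alpha}(\eta)$ is constant on $Z$. It vanishes over
  $|\zeta'| = 1$, and over $\zeta' = 0$ it is the average of $|Y|^2$.
  Hence $Y = 0$ and $\eta = 0$.
\end{proof}

\begin{proposition} \label{prop:complete}
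  Let $M$ be complete and simply connected. Let a compact torus $\TT$ act
  on $M$ by automorphisms, and suppose that the action of some circle in
  $\TT$ is exhausting. Then the action of $\TT$ on $Z$ extends to a
  holomorphic action of its complexification, by elements of $G$.
\end{proposition}
\begin{proof}
  Let $X$ generate the circle, and let $Y \in \Lie(\TT)$ have the lift
  $\xi \in \fg$. We have to show that $\bI \xi$ is complete.

  Normalize the moment map of $\TT$ for $\omega_I$ so that it vanishes at
  a minimum of $\mu$. It is proper, so its image is convex
  \cite[Theorem 1.1]{LMTW}. This image contains $0$, and its part where
  $\mu \leq 1$ is compact. Hence the moment map $\mu_Y$ of $Y$ satisfies
  \begin{equation} \label{eq:linear}
    |\mu_Y| \leq C (1 + \mu)
  \end{equation}
  for some constant $C$.

  We have $L_Y \omega_+ = ic\, \omega_+$ with $c \in \RR$, and therefore
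  $L_{IY} \omega_+ = -c\, \omega_+$. The volume form is a constant
  multiple of $\omega_+^n \wedge \overline{\omega}_+^n$, so $IY$ has
  constant divergence. Up to sign, $IY$ is the gradient of $\mu_Y$. Thus
  $\mu_Y$ has constant Laplacian, and so has $\mu$.

  Let $f > 0$ be any function on $M$ with constant Laplacian $\kappa$.
  For $x \in M$ and $\delta > 0$, the function
  \begin{equation*}
    (y, t) \longmapsto f(y) - \kappa t^2/2 + |\kappa| \delta^2/2
  \end{equation*}
  is harmonic and positive on the ball of radius $\delta$ around $(x, 0)$
  in the complete Ricci-flat manifold $M \times \RR$. The gradient
  estimate of Cheng and Yau \cite{CY} gives
  \begin{equation*}
    |df|(x) \leq C_n \big( f(x) + |\kappa| \delta^2/2 \big) / \delta,
  \end{equation*}
  where $C_n$ depends only on $n$. Choosing $\delta = f(x)^{1/2}$, we see
  that $|df|^2/f$ is bounded.

  Apply this to $1 + \mu$ and to $(C+1)(1 + \mu) + \mu_Y$. Using
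  \eqref{eq:linear}, we get
  \begin{equation*}
    |X|^2 + |Y|^2 \leq C' (1 + \mu).
  \end{equation*}
  The derivative of the proper function $\mu \circ p$ along $\bI \xi$ is
  $d\mu( I_\zeta Y)$, whose absolute value is at most
  $|X| \cdot |Y| \leq C' (1 + \mu)$. So no integral curve of $\bI \xi$
  leaves every compact set in finite time.
\end{proof}

We now recover $\pi$ and $\Omega$ from the complex manifold $Z$. For
automorphisms of a Deligne--Hitchin moduli space which are homotopic to
the identity, the analogue of the next statement is proved in \cite{BHR}.

\begin{proposition} \label{prop:fibration}
  Let $M$ be complete and simply connected, and let $M'$ be a
  hyperk\"ahler manifold. Then every biholomorphic map $Z' \longto Z$
  covers a M\"obius transformation.
\end{proposition}
\begin{proof}
  Identify $Z'$ with $Z$. By \eqref{eq:canonical}, the line bundles
  $\pi'^* \calO(1)$ and $\pi^* \calO(1)$ differ by a torsion line bundle,
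  which is trivial because $Z$ is simply connected. So $\pi'$ is given by
  two sections of $\pi^* \calO(1)$ without common zeros.

  Restriction to the twistor lines shows that a section of
  $\pi^* \calO(1)$ has the form $a + \zeta b$, for smooth functions
  $a, b$ on $M$. For fixed $\zeta$, this is a holomorphic function on the
  K\"ahler manifold $(M, I_\zeta)$. So its Hessian
  $\nabla da + \zeta \nabla db$ has type $(2,0)$ for $I_\zeta$. At a
  point $x \in M$, the $(1,0)$--forms for the various $I_\zeta$ form a
  subbundle $\calO(-1)^{2n}$ of the trivial bundle over $\CC\PP^1$ with
  fiber $T_x^* M \otimes \CC$. The Hessian at $x$ is therefore a
  holomorphic section of
  \begin{equation*}
    \Sym^2 \big( \calO(-1)^{2n} \big) \otimes \calO(1),
  \end{equation*}
  and so it vanishes. Thus $da$ and $db$ are parallel. It follows that
  $a$ and $b$ are pulled back from the flat factor $M_0 = \HH^k$ in
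  \eqref{eq:deRham}.

  The twistor space of $M_0$ is the total space of $\calO(1)^{2k}$. This
  is the complement of a linear subspace $\Lambda$ of codimension two in
  $\CC\PP^{2k+1}$, fibered by the projection from $\Lambda$; here
  $\Lambda$ is empty if $k = 0$. By Hartogs' theorem, our two sections
  are linear forms on $\CC\PP^{2k+1}$. Their common zero locus lies in
  $\Lambda$, so they form a basis of the linear forms vanishing on
  $\Lambda$. This proves the proposition.
\end{proof}

\begin{proposition} \label{prop:form}
  Let $M$ be complete and simply connected. Suppose that each of
  $M_1, \ldots, M_r$ contains a compact analytic subset of positive
  dimension for one of the complex structures $I_\zeta$. If $Z'$ is
  biholomorphic to $Z$, then $(Z', \Omega')$ is isomorphic to the pair
  associated to a rescaling of $M$.
\end{proposition}
\begin{proof}
  By Proposition \ref{prop:fibration}, we can identify $Z'$ with $Z$ as
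  spaces over $\CC\PP^1$. Write $TM \otimes \CC = E \otimes \CC^2$ with
  $E \cong T^{1,0} M$, so that the Levi-Civita connection is trivial on
  $\CC^2$. Then $T_\pi = p^* E \otimes \pi^* \calO(1)$, where the
  holomorphic structure of $p^* E$ is given by the pulled back
  connection. Hence $\Omega'$ is a holomorphic section of
  $p^* \Lambda^2 E^*$. It is constant along the lines $\ell_x$, so it
  comes from a section of $\Lambda^2 E^*$ over $M$. This section is
  holomorphic for both $I$ and $-I$, and is therefore parallel.

  The holonomy group of $M$ is the product of those of the factors. In
  the decomposition $E = E_0 \oplus \cdots \oplus E_r$, the holonomy
  group of $M_j$, $j \geq 1$, acts irreducibly and nontrivially on $E_j$,
  and trivially on the other summands. Schur's lemma yields
  \begin{equation} \label{eq:sum}
    \Omega' = \Psi + c_1 \Omega_1 + \cdots + c_r \Omega_r\, ,
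    \qquad c_j \in \CC^*,
  \end{equation}
  where $\Omega_j$ is the twisted symplectic form of $M_j$, and $\Psi$ is
  given by a symplectic form on $\CC^{2k}$. The group $\GL(2k, \CC)$ acts
  on $\calO(1)^{2k}$, and hence on $Z$. Using this action, we arrange
  that $\Psi = \Omega_0$.

  It remains to show that $c_j > 0$. After a rotation of $(I, J, K)$,
  there is a compact irreducible analytic subset $W \subseteq (M_j, I)$
  of dimension $d \geq 1$. Embed it into $Z_0$ by choosing points in the
  other factors. Rotate $(I', J', K')$ so that the coordinates $\zeta$
  and $\zeta'$ vanish at the same point. Then $\omega_I$ and $\omega'_I$
  are K\"ahler forms on $Z_0$, while $\omega_+$ and $\omega'_+$ have type
  $(2,0)$. Put
  \begin{equation*}
    \nu := [W] \cap [\omega_I]^{d-1} \,\in\, \rmH_2( Z_0, \RR).
  \end{equation*}
  The spaces $\rmH_2( Z_\zeta, \RR)$ all inject into $\rmH_2( Z, \RR)$,
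  with the same image. So we can integrate $\Omega$ and $\Omega'$ over
  $\nu$ in each fiber, and obtain vector fields on $\CC\PP^1$. By
  \eqref{eq:Omega}, they are
  \begin{equation*}
    \int_\nu \Omega
      = 2 \Big( \int_W \omega_I^d \Big) \zeta \partial_\zeta
    \qquad\text{and}\qquad
    \int_\nu \Omega'
      = 2 \Big( \int_W \omega'_I \wedge \omega_I^{d-1} \Big)
        \zeta' \partial_{\zeta'}\, .
  \end{equation*}
  Both integrals over $W$ are positive. As $\nu$ comes from $M_j$,
  equation \eqref{eq:sum} shows that the second vector field is $c_j$
  times the first. The derivative of a vector field at a zero does not
  depend on the coordinate, so $c_j$ is the quotient of the two
  integrals. Hence $c_j > 0$.
\end{proof}

\section{Torelli theorems} \label{sec:torelli}
Let $M$ and $M'$ be hyperk\"ahler manifolds, with twistor spaces $Z$ and
$Z'$. No group action on $M'$ is given.

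\begin{theorem} \label{thm:local}
  Suppose that $\rmH^1(M, \RR) = 0$, and that $M$ has a torus action with
  a nonresonant fixed component. If $(Z', \Omega') \cong (Z, \Omega)$,
  then $M$ and $M'$ have isomorphic nonempty open subsets. If moreover
  both are complete and $M$ is simply connected, then $M' \cong M$.
\end{theorem}
\begin{proof}
  By Proposition \ref{prop:torus}, we can identify the two pairs so that
  $\sigma'$ commutes with the torus. Proposition \ref{prop:common} then
  gives a point of $M \cap M'$, and Proposition \ref{prop:root} gives an
  isomorphism of germs at this point. Under the additional hypotheses it
  extends globally, because $\pi_1(M') = \pi_1(Z) = \pi_1(M)$.
\end{proof}

The first statement applies to the metric of Feix \cite{Fe} and Kaledin
\cite{Ka} on an invariant tubular neighborhood of the zero section in
$T^* N$, for every compact real analytic K\"ahler manifold $N$ with
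$b_1(N) = 0$.

\begin{theorem} \label{thm:pair}
  Suppose that $M$ is complete and simply connected, and has an
  exhausting circle action. Let
  $\Phi: (Z', \Omega') \longto (Z, \Omega)$ be an isomorphism of pairs.
  Then there is $\gamma \in G$ such that $\gamma \circ \Phi$ is induced
  by an isomorphism $M' \longto M$. In particular, $M'$ is complete.
\end{theorem}
\begin{proof}
  Identify the two pairs by $\Phi$, which we may compose with elements of
  $G$. By Proposition \ref{prop:torus}, we can assume that $\sigma'$
  commutes with the circle. The circle action extends to $\CC^*$ by
  Proposition \ref{prop:complete}, so we can also assume that $\rho = 1$
  in \eqref{eq:rho}. Then $\sigma' \sigma$ covers the identity of
  $\CC\PP^1$, and hence preserves each $\Theta_j$.

  Proposition \ref{prop:minimum} and Proposition \ref{prop:common} give a
  point $s \in M \cap M'$ which is fixed by the circle. Let $A$ be as in
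  Proposition \ref{prop:root}. The germs with derivatives $A^{it}$ extend
  to a one-parameter group of automorphisms of $M$ which fix $s$ and
  preserve $I, J, K$. They commute with the circle, because their
  derivatives at $s$ do. The stabilizer of $s$ in the automorphism group
  of $M$ is compact, so this one-parameter group and the circle lie in a
  common torus.

  By Proposition \ref{prop:complete}, there is a holomorphic action
  $w \longmapsto b_w \in G$ of $\CC$ on $Z$ such that the $b_{it}$ are
  the lifts of these automorphisms. By analytic continuation in $w$,
  every $b_w$ fixes $s$ and has derivative $A^w$ there. Put
  $b := b_{1/2}$. According to \eqref{eq:conjugate}, the element
  $\sigma' b \sigma b^{-1}$ of $\Aut(Z, \Omega)$ acts trivially on
  $T_s \calS$. So $\sigma' = b \sigma b^{-1}$ by \S\ref{sub:aut}.
  Consequently $b(M)$ is the component of $\calS^{\sigma'}$ through $s$,
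  which is $M'$. Since $b$ preserves $g_\CC$ and the $\Theta_j$, it is
  induced by an isomorphism $M \longto M'$.
\end{proof}

\begin{theorem} \label{thm:torus}
  Suppose that $M$ is complete and simply connected, and has a torus
  action with a nonresonant fixed component. Suppose that each non-flat
  de Rham factor of $M$ contains a compact analytic subset of positive
  dimension for some $I_\zeta$. If $M'$ is complete and $Z'$ is
  biholomorphic to $Z$, then $M'$ is isomorphic to a rescaling of $M$.
\end{theorem}
\begin{proof}
  The torus acts by automorphisms on every rescaling of $M$, with the
  same weights. So the claim follows from Proposition \ref{prop:form} and
  Theorem \ref{thm:local}.
\end{proof}

This covers, for instance, the complete Gibbons--Hawking spaces over
$\RR^3$ with at least two centers in arbitrary position, including those
of infinite topological type \cite{AKL}.

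\begin{theorem} \label{thm:main}
  Suppose that $M$ is complete and simply connected, and has an
  exhausting circle action. Suppose that no non-flat de Rham factor of
  $M$ is contractible. Then $Z'$ is biholomorphic to $Z$ if and only if
  $M'$ is isomorphic to a rescaling of $M$.
\end{theorem}
\begin{proof}
  A rescaling does not change $Z$. For the converse, note that the circle
  acts on each factor in \eqref{eq:deRham}, and that $\mu$ is a sum of
  moment maps on the factors. Each summand is proper and bounded below.
  So the action is exhausting on $M_1, \ldots, M_r$, and on every
  rescaling of $M$. By Proposition \ref{prop:minimum}, the hypothesis of
  Proposition \ref{prop:form} holds. Hence $(Z', \Omega')$ is isomorphic
  to the pair of a rescaling of $M$, and Theorem \ref{thm:pair} applies
  to this rescaling.
\end{proof}

The condition on the factors holds whenever $(M, I)$ contains a compact
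complex Lagrangian subvariety. Indeed, such a subvariety cannot project
to a point in a factor of positive dimension, since it would then be
isotropic of more than half the dimension in the product of the other
factors. So the K\"ahler class of each such factor is nonzero. For the
examples in the introduction, one can take the central Lagrangian fiber
of the quiver variety \cite{Na}, or the moduli space of stable bundles
inside the moduli space of Higgs bundles.

\begin{corollary} \label{cor:aut}
  Let $M$ be as in Theorem \ref{thm:main}, with irreducible holonomy.
  Then every biholomorphic self-map of $Z$ is the product of an element
  of $G$ and the lift of an automorphism of $M$.
\end{corollary}
\begin{proof}
  By the proof of Proposition \ref{prop:form}, such a map pulls $\Omega$
  back to $c \Omega$ with $c > 0$. Theorem \ref{thm:pair} shows that
  $(M, cg)$ is isometric to $(M, g)$. For a complete non-flat manifold,
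  this forces $c = 1$ \cite[VI, \S 3]{KN}. Now apply Theorem
  \ref{thm:pair} with $M' = M$.
\end{proof}

\end{document}
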